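\documentclass[draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\renewcommand{\theThm}{\arabic{section}.\arabic{Thm}}

\begin{document}

\title{1-Bit Basis Pursuit: A Short Proof of the RRSP-Based Uniqueness and Sign Recovery Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 1-bit basis pursuit is a linear program for recovering the sign of a
sparse signal from the signs of its measurements. Zhao and Xu proved that a
feasible point is its unique solution if and only if the transposed sensing
matrix has the restricted range space property (RRSP) at that point and a
certain submatrix has full column rank. Their sign recovery theory rests on
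this theorem. In this paper, we give a short, self-contained proof of it. The
RRSP says that two convex sets meet. If they do not, the normal of any
hyperplane separating them is a feasible direction along which the
$\ell_1$-norm does not increase, and uniqueness fails. The proof needs no
linear programming duality, strict complementarity or subdifferential
calculus. We also give short derivations of the four nonuniform and uniform
sign recovery theorems of Zhao and Xu.
\end{abstract}

\begin{IEEEkeywords}
1-bit compressive sensing, 1-bit basis pursuit, restricted range space
property, solution uniqueness, separating hyperplane, sign recovery.
\end{IEEEkeywords}

\section{Introduction}

In 1-bit compressive sensing, a sparse signal $x^*\in R^n$ is observed only
through $y=\sign(\Phi x^*)$, where $\Phi\in R^{m\times n}$ is a known sensing
matrix. The model goes back to Boufounos and Baraniuk \cite{BB2008}, and a
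linear programming decoder was analyzed by Plan and Vershynin \cite{PV2013}.
To obtain a decoder whose output always reproduces $y$, Zhao and Xu \cite{ZX}
introduced the 1-bit basis pursuit
\begin{equation}\label{BP}
\min\{\|x\|_1:~ y_i(\Phi x)_i\geq 1 \text{ for } i\in J,~
(\Phi x)_i=0 \text{ for } i\in J_0\},
\end{equation}
where $J=\{i: y_i\neq 0\}$ and $J_0=\{i: y_i=0\}$. Their central result
\cite[Theorem 3.2]{ZX} characterizes the unique solutions of (\ref{BP}) by a
rank condition and a dual certificate, called the restricted range space
property (RRSP). From it they derive necessary conditions and sufficient
conditions for sign recovery.

For the classic basis pursuit, the sufficiency of such conditions was shown by
Fuchs \cite{F2004}, and by a direct estimate in \cite{T2005,CRT2006}. Necessity
is treated in, e.g., \cite{CRT2006,FR2013,Z2013,ZYC2015}. It is the harder
direction, because the certificate must satisfy \emph{strict} inequalities.
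Cand\`es, Romberg and Tao \cite[Lemma 2.1]{CRT2006} obtain the certificate as
the normal of a hyperplane separating the $\ell_1$-ball from the feasible set.
Not every such hyperplane gives strict inequalities, so it must be chosen with
care. Zhang, Yin and Cheng \cite{ZYC2015} take a dual solution and make it
strict by means of a second pair of linear programs.

We know of three earlier routes that accommodate the inequality constraints in
(\ref{BP}). The proof in \cite{ZX} adds five blocks of auxiliary variables,
forms the dual program, applies the Goldman--Tucker strict complementarity
theorem \cite{GT56}, and translates the outcome back. Gilbert \cite{G2017} uses
the fact that a point uniquely minimizes a polyhedral convex function exactly
when zero is interior to the subdifferential there. One then computes this
subdifferential, its relative interior and its affine hull; see \cite{MS2019}
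for the adaptation to inequality constraints. The closest and simplest route is
that of Mousavi and Shen \cite[Lemma 3.1 and Theorem 3.1]{MS2019}, who treat
general convex piecewise affine objectives. They reduce uniqueness to the
triviality of a polyhedral cone, which they decide by strong duality for an
auxiliary linear program. For (\ref{BP}), their conditions involve the matrix
whose rows are the $2^{n-\|x^*\|_0}$ linear pieces of the norm that are active
at $x^*$. The null space of this matrix and the positive combinations of its
rows must then be converted into the rank condition and the RRSP.

The proof given here is simpler in the following respects.

(a) Strictness needs no argument. We put the strict inequalities into the two
convex sets whose intersection the RRSP asserts. If the sets are disjoint, we
separate them. The normal is then a direction in signal space, and \emph{any}
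separating hyperplane contradicts uniqueness.

(b) We stay in the variables of the statement. There is no auxiliary or dual
program, no list of linear pieces, and nothing to translate back.

(c) The only tool is that a convex set missing the origin lies in a closed
half-space bounded by a hyperplane through the origin. We include its short
proof. The set need not be closed, so we avoid even the closedness of finitely
generated cones that underlies Farkas' lemma and linear programming duality.

The theorems are those of \cite{ZX}, and the ingredients are classical.
Separating an open orthant from a subspace is a standard way to prove
Stiemke's theorem of the alternative \cite{S1915}, and (a) adapts that idea.
Testing uniqueness along directions is done in \cite[Section 4.4]{FR2013} and
\cite{MS2019}. The rank argument is the usual two-sided perturbation
\cite{ZYC2015,ZX}, and sufficiency is the estimate of \cite{T2005,CRT2006} with
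one more sum. Our contribution is the direct proof assembled from them.

The following results are proved.
\begin{itemize}
\item \emph{(Theorem \ref{Main}, uniqueness)} A feasible point is the unique
solution of (\ref{BP}) if and only if the RRSP and the rank condition hold
there.
\item \emph{(Theorems \ref{NecY} and \ref{SufY}, nonuniform)} For given
measurements, the N-RRSP is necessary for recovering the sign of a nonzero
sparse signal, and the S-RRSP is sufficient for recovering the sign of a
sparsest consistent signal.
\item \emph{(Theorems \ref{NecU} and \ref{SufU}, uniform)} The corresponding
statements hold for all $k$-sparse signals at once.
\end{itemize}
The zero signal must be left out of the two necessary conditions for recovery.
This is tacit in \cite{ZX}; see Remark \ref{Zero}.

Section II sets up the problem. Sections III and IV state the uniqueness
theorem and derive the nonuniform and uniform recovery theorems from it.
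Section V proves the uniqueness theorem and can be read directly after its
statement.

Our notation is as follows. The sign function acts componentwise, with
$\sign(0)=0$. We write $\supp(x)=\{j:x_j\neq0\}$ and $\|x\|_0=|\supp(x)|$, and
call $x$ $k$-sparse if $\|x\|_0\leq k$. The subvector of $x$ indexed by $S$ is
$x_S$, the submatrix of $\Phi$ with rows in $I$ and columns in $S$ is
$\Phi_{I,S}$, and $e_i$ is the $i$th coordinate vector. Full column rank means
that the null space is trivial, which includes a matrix with no columns. No
assumption is made on the shape or rank of $\Phi$.

\section{Formulation of the 1-bit basis pursuit}

Fix $y\in\{-1,0,1\}^m$. A vector $x$ is \emph{consistent} with $y$ if
$\sign(\Phi x)=y$. Every feasible point of (\ref{BP}) is consistent, and every
consistent vector has a feasible positive multiple. If $y=0$, then $0$ is both
the unique solution of (\ref{BP}) and the only sparsest consistent vector. We
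say that the sign of $x^*$ is \emph{recovered} if (\ref{BP}), with
$y=\sign(\Phi x^*)$, has a unique solution and that solution has the same sign
vector as $x^*$.

For a feasible point $x$, define its active set and the associated submatrix by
\[
\mathcal{A}(x)=\{i\in J: y_i(\Phi x)_i=1\},\qquad
H(x)=\Phi_{\mathcal{A}(x)\cup J_0,\,\supp(x)}.
\]
Up to the order of its rows and columns, $H(x)$ is the matrix of the same name
in \cite{ZX}. For $s\in\{-1,0,1\}^n$ and $A\subseteq J$, put
\begin{align*}
\mathcal{E}(s)&=\{\eta\in R^n:~ \eta_j=s_j \text{ if } s_j\neq 0,~
|\eta_j|<1 \text{ if } s_j=0\},\\
\mathcal{F}(A)&=\{w\in R^m:~ y_iw_i>0 \text{ for } i\in A,~
w_i=0 \text{ for } i\in J\setminus A\}.
\end{align*}
Both sets are nonempty and convex. The components $w_i$ with $i\in J_0$ are
unrestricted.

\section{Nonuniform sign recovery}

We begin with the property introduced in \cite[Definition 3.1]{ZX} and the main
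theorem.

\begin{Def}[RRSP at $x^*$]
Let $x^*$ be feasible for (\ref{BP}). The matrix $\Phi^T$ has the RRSP at $x^*$
if $\Phi^Tw\in\mathcal{E}(\sign(x^*))$ for some
$w\in\mathcal{F}(\mathcal{A}(x^*))$.
\end{Def}

\begin{Thm}[Theorem 3.2 of \cite{ZX}]\label{Main}
A feasible point $x^*$ is the unique optimal solution of (\ref{BP}) if and only
if $\Phi^T$ has the RRSP at $x^*$ and $H(x^*)$ has full column rank.
\end{Thm}

The proof is in Section V. To state the recovery conditions briefly, we call a
pair $(s,A)$, with $s\in\{-1,0,1\}^n$ and $A\subseteq J$,
\begin{itemize}
\item \emph{admissible} for $y$ if $A\neq\emptyset$ and
$\Phi_{A\cup J_0,\,\supp(s)}$ has full column rank;
\item \emph{certified} for $y$ if $\Phi^Tw\in\mathcal{E}(s)$ for some
$w\in\mathcal{F}(A)$.
\end{itemize}
Also let $P(y)=\{\sign(x):\sign(\Phi x)=y\}$. In \cite{ZX}, the vector $s$ is
recorded by its positive and negative index sets $(S_+,S_-)$, and $A$ is
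recorded by $T_1=\{i\notin A:y_i=1\}$ and $T_2=\{i\notin A:y_i=-1\}$. The
definitions below are theirs in our notation.

Suppose that $y\neq0$ and $x$ is feasible, so that $x\neq0$. If
$\mathcal{A}(x)=\emptyset$, then $H(x)x_{\supp(x)}=(\Phi x)_{J_0}=0$, and
$H(x)$ does not have full column rank. Hence, for $y\neq0$ and feasible $x$,
\begin{equation}\label{Adm}
(\sign(x),\mathcal{A}(x)) \text{ is admissible}
\iff H(x) \text{ has full column rank}.
\end{equation}

\begin{Def}[N-RRSP of order $k$ with respect to $y$]
The matrix $\Phi^T$ has this property if some pair $(s,A)$ with $s\in P(y)$ and
$\|s\|_0\leq k$ is admissible and certified for $y$.
\end{Def}

\begin{Thm}[Theorem 3.6 of \cite{ZX}]\label{NecY}
If the sign of a nonzero $k$-sparse signal $x^*$ is recovered, then $\Phi^T$
has the N-RRSP of order $k$ with respect to $y=\sign(\Phi x^*)$. One can take
$s=\sign(x^*)$ in the definition.
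\end{Thm}

\emph{Proof.} The unique solution $x'$ of (\ref{BP}) has sign vector $s\neq0$,
so $y\neq0$. By Theorem \ref{Main} and (\ref{Adm}), the pair
$(s,\mathcal{A}(x'))$ is certified and admissible. ~$\Box$

\begin{Def}[S-RRSP of order $k$ with respect to $y$]
The matrix $\Phi^T$ has this property if, for every $s\in P(y)$ with
$\|s\|_0\leq k$, some pair $(s,A)$ is admissible for $y$, and every such pair
is certified for $y$.
\end{Def}

\begin{Thm}[Theorem 3.9 of \cite{ZX}]\label{SufY}
Let $\Phi^T$ have the S-RRSP of order $k$ with respect to $y$, and let $x^*$ be
any $k$-sparse signal consistent with $y$. Then (\ref{BP}) has a unique optimal
solution $x'$, and $\supp(x')\subseteq\supp(x^*)$. If $x^*$ is a sparsest
signal consistent with $y$, then $\sign(x')=\sign(x^*)$.
\end{Thm}

The proof is the usual construction of a basic feasible solution; compare
\cite[Lemma 3.3]{ZX}. Carrying it out inside the orthant of $x^*$ removes the
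need to track signs afterwards.

\emph{Proof.} The case $y=0$ was settled in Section II, so let $y\neq0$. Let
$Q$ be the set of feasible $x$ with $\sign(x_j)\in\{0,\sign(x^*_j)\}$ for all
$j$. It contains a positive multiple of $x^*$. Choose $x'\in Q$ maximizing the
bounded integer $|\mathcal{A}(x)|-\|x\|_0$.

Suppose that $H(x')$ does not have full column rank. Then some $d\neq0$
supported in $\supp(x')$ has $(\Phi d)_i=0$ for all
$i\in\mathcal{A}(x')\cup J_0$. Replacing $d$ by $-d$ if necessary, we have
$x'_jd_j<0$ for some $j$. Along $x'+td$, zero components stay zero, active
inequalities stay active, and the equality constraints hold. Since
$x'_jd_j<0$, there is a first $t>0$ at which a further component vanishes or a
further inequality becomes active. That point lies in $Q$ and contradicts the
choice of $x'$.

Thus $H(x')$ has full column rank, and $(\sign(x'),\mathcal{A}(x'))$ is
admissible by (\ref{Adm}). Since $x'$ is $k$-sparse and consistent with $y$,
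the S-RRSP shows that this pair is certified. By Theorem \ref{Main}, $x'$ is
the unique solution. As $x'\in Q$, its support lies in $\supp(x^*)$ and its
nonzero components have the same signs as those of $x^*$. If $x^*$ is sparsest,
the supports are equal, and so are the sign vectors. ~$\Box$

\section{Uniform sign recovery}

The uniform statements follow by letting the signal vary. Put
$Y^k=\{\sign(\Phi x):\|x\|_0\leq k\}$.

\begin{Def}[N-RRSP of order $k$]\label{DefNU}
The matrix $\Phi^T$ has this property if, for every nonzero $k$-sparse
$s\in\{-1,0,1\}^n$, there are $y\in Y^k$ and $A$ such that $s\in P(y)$ and
$(s,A)$ is admissible and certified for $y$.
\end{Def}

\begin{Thm}[Theorem 4.2 of \cite{ZX}]\label{NecU}
If the sign of every $k$-sparse signal is recovered, then $\Phi^T$ has the
N-RRSP of order $k$.
\end{Thm}

\emph{Proof.} Given $s$, apply Theorem \ref{NecY} to the signal $x^*=s$.
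~$\Box$

\begin{Def}[S-RRSP of order $k$]\label{DefSU}
The matrix $\Phi^T$ has this property if, for every nonzero $k$-sparse
$s\in\{-1,0,1\}^n$ and every $y\in Y^k$ with $s\in P(y)$, some pair $(s,A)$ is
admissible for $y$, and every such pair is certified for $y$.
\end{Def}

\begin{Thm}[Theorem 4.4 of \cite{ZX}]\label{SufU}
Let $\Phi^T$ have the S-RRSP of order $k$. For every $k$-sparse $x^*$, problem
(\ref{BP}) with $y=\sign(\Phi x^*)$ has a unique optimal solution $x'$, and
$\supp(x')\subseteq\supp(x^*)$. If $x^*$ is a sparsest signal consistent with
$y$, then $\sign(x')=\sign(x^*)$.
\end{Thm}

\emph{Proof.} Again we may assume $y\neq0$. Then $0\notin P(y)$, so $\Phi^T$
has the S-RRSP of order $k$ with respect to $y$, and Theorem \ref{SufY}
applies. ~$\Box$

\begin{rem}\label{Zero}
The word ``nonzero'' in Theorem \ref{NecY} and Definitions \ref{DefNU} and
\ref{DefSU} does not appear in \cite{ZX}, but it is needed. The zero signal is
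always recovered, yet it gives $y=0$, for which no pair is admissible. So
Theorem \ref{NecY} fails for $x^*=0$, and no matrix would satisfy either
definition if $s=0$ were allowed. Theorem \ref{SufU} would then be vacuous, and
Theorem \ref{NecU} would fail for $k=1$ and
\[
\Phi=\begin{bmatrix}1&0&1\\0&1&1\end{bmatrix}.
\]
Indeed, Theorem \ref{Main} applies at $\pm e_1$, $\pm e_2$, $\pm e_3$ with
$w^T=\pm(1,-\frac12)$, $\pm(-\frac12,1)$, $\pm(\frac12,\frac12)$,
respectively, so the sign of every 1-sparse signal is recovered. Theorem
\ref{Main} itself needs no exception.
\end{rem}

\section{Proof of Theorem \ref{Main}}

We use the following textbook form of separation (see, e.g.,
\cite[Section 11]{R1970}). A standard proof is included for completeness.

\begin{Lem}\label{Sep}
If $C\subseteq R^n$ is nonempty and convex and $0\notin C$, then there is
$d\neq0$ with $c^Td\geq0$ for all $c\in C$.
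\end{Lem}

\emph{Proof.} Given finitely many points of $C$, let $p$ be the point of their
convex hull nearest to the origin. Then $p\in C$, so $p\neq0$. Each given point
$c$ satisfies $\|p+t(c-p)\|_2\geq\|p\|_2$ for $t\in[0,1]$, whence
$c^Tp\geq\|p\|_2^2>0$. So any finitely many of the compact sets
$\{d:\|d\|_2=1,~c^Td\geq0\}$, $c\in C$, have a common point, and therefore all
of them do. ~$\Box$

\vskip 0.05in

Fix a feasible $x^*$. Write $s=\sign(x^*)$, $S=\supp(x^*)$,
$A=\mathcal{A}(x^*)$, $\mathcal{E}=\mathcal{E}(s)$ and
$\mathcal{F}=\mathcal{F}(A)$, and put
\[
g(d)=\sup_{\eta\in\mathcal{E}}\eta^Td=s^Td+\sum_{j\notin S}|d_j|.
\]
Consider a direction $d$ with
\begin{equation}\label{Dir}
y_i(\Phi d)_i\geq0 \text{ for } i\in A,\qquad
(\Phi d)_i=0 \text{ for } i\in J_0.
\end{equation}
For small $t>0$, the point $x^*+td$ is feasible and has the same signs as $x^*$
on $S$, so its $\ell_1$-norm is $\|x^*\|_1+tg(d)$. Hence, if $x^*$ is the
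unique solution, then
\begin{equation}\label{Pos}
g(d)>0 \text{ for every } d\neq0 \text{ satisfying (\ref{Dir})}.
\end{equation}

\subsection{Necessary condition (I): Range space property}

Let $x^*$ be the unique solution, and suppose that the RRSP fails at $x^*$.
Then the convex set $\{\Phi^Tw-\eta: w\in\mathcal{F},~\eta\in\mathcal{E}\}$
misses the origin. Lemma \ref{Sep} gives $d\neq0$ with $\eta^Td\leq w^T\Phi d$
for all such $w$ and $\eta$, that is,
\begin{equation}\label{Key}
g(d)\leq w^T\Phi d\quad\text{for all } w\in\mathcal{F}.
\end{equation}
Fix $w\in\mathcal{F}$. For every $t>0$, the set $\mathcal{F}$ contains
$w+ty_ie_i$ for $i\in A$ and $w\pm te_i$ for $i\in J_0$. Inserting these in
(\ref{Key}) and letting $t\to\infty$ gives (\ref{Dir}). The set $\mathcal{F}$
also contains $tw$, and letting $t\to0$ gives $g(d)\leq0$. This contradicts
(\ref{Pos}).

\subsection{Necessary condition (II): Full column rank}

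Let $x^*$ be the unique solution. A nonzero null vector of $H(x^*)$, extended
by zeros outside $S$, would be a vector $d\neq0$ such that both $d$ and $-d$
satisfy (\ref{Dir}). Since $g(d)+g(-d)=s^Td-s^Td=0$, this contradicts
(\ref{Pos}).

\subsection{Sufficient conditions}

Suppose that $w\in\mathcal{F}$, that $\eta=\Phi^Tw\in\mathcal{E}$, and that
$H(x^*)$ has full column rank. Since $\eta^Tx^*=\|x^*\|_1$, every feasible $x$
satisfies
\begin{align*}
\|x\|_1-\|x^*\|_1&=(\|x\|_1-\eta^Tx)+w^T\Phi(x-x^*)\\
&=\sum_{j=1}^n(|x_j|-\eta_jx_j)+\sum_{i\in A}|w_i|\,\big(y_i(\Phi x)_i-1\big).
\end{align*}
Every summand is nonnegative. If $\|x\|_1\leq\|x^*\|_1$, they all vanish. Then
$x_j=0$ for $j\notin S$, because $|\eta_j|<1$, and $(\Phi x)_i=(\Phi x^*)_i$
for $i\in A$, because $w_i\neq0$. The latter equality also holds for
$i\in J_0$, by feasibility. Thus $H(x^*)(x-x^*)_S=0$, and $x=x^*$. So $x^*$ is
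the unique solution, and Theorem \ref{Main} is proved. ~$\Box$

\section{Conclusions}

The uniqueness theorem for the 1-bit basis pursuit follows from one separation
and one identity. If the RRSP or the rank condition fails, there is a feasible
direction along which the $\ell_1$-norm does not increase. If both hold, the
excess norm of a feasible point is a sum of nonnegative terms that vanish
together only at $x^*$. The nonuniform and uniform sign recovery theorems of
Zhao and Xu then require only one further step, the choice of a basic feasible
point in the orthant of the signal.

\end{document}
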